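# Sharp Thresholds for Topological Lensing in Spherical Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines how much of the topology of a spherical universe can be recovered, by any method, from a single catalog of Poisson distributed sources. Each image enters the catalog with probability $f$ and has an isotropic position error of size $\sigma$. For every spherical 3-manifold, in the limit of small $\sigma$ and over a wide range of densities, we prove that the catalog reveals one explicitly given covering space of the universe and nothing more. This covering space changes at no more than three sharp thresholds. They lie at $f$ of order $\sigma^{3/2}\sqrt{\ln(1/\sigma)}$, and we compute their constants. One search attains all of them, whether or not there are Clifford translations. By comparison, the spikes of the pair separation histogram require $f$ of order at least $\sigma^{1/2}$.

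PACS numbers: 98.80.-q, 04.20.-q, 02.40.Pc

## 1. Introduction

In a small multiconnected universe, a deep catalog contains several images of the same source. Cosmic crystallography [1] looks for them in the pair separation histogram (PSH), where Clifford translations produce spikes and other holonomies do not [2]. Gausmann, Lehoucq, Luminet, Uzan and Weeks [3] applied this method to spherical spaces. They predicted the positions and heights of the spikes, discussed which manifolds should be detectable, and simulated the effect of redshift errors and incompleteness. Spaces such as the lens space $L(5,2)$ have no spikes at all. Weeks, Lehoucq and Uzan [4] later argued that in a nearly flat spherical universe only a small part of the holonomy group is generally accessible.

Several methods go beyond the PSH. They include searches for isometric configurations [5], the collecting-correlated-pairs index [6], and successive filters on pairs and quadruples [7, 8]. The filters of Fujii and Yoshii [8] are sensitive to every type of Euclidean holonomy. The tolerance of crystallographic methods to imperfect data has been assessed by simulation [3, 9], and the problem of finding their statistically optimal form was raised in [10].

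More recent work concerns continuous fields. The absence of matched circles in the microwave background strongly constrains lens spaces [11], leaving catalogs mainly the role of an independent test. The information in an ideal three-dimensional density field has been computed for two Euclidean spaces with the topological parameters held fixed [12]. To our knowledge, no earlier work proves that a crystallographic method is optimal, or finds the quality of catalog below which all methods fail.

This article settles both questions for spherical spaces, in the statistical model described below. We construct a search that recovers a definite subgroup of the holonomy group, and we prove that no method can detect the rest of the group. The subgroup is selected by balancing the volume in which its holonomies produce repeated images against the number of parameters needed to locate them.

Some of the tools come from statistics. Likelihoods given by sums over matchings occur in planted matching problems [13], and their second moments have been expanded over cycles in the detection of correlated databases [14]. Truncating a second moment is a standard route to sharp thresholds [15]. Our nested subgroups are analogous to the nested dense subgraphs of [16].

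We describe the model and state the theorem in §2. Its two halves are proved in §3 and §4, using lemmas established in Appendices A and B. In §5 we work out examples and make the comparison with the PSH.

## 2. Catalogs in a spherical universe

### 2.1. The catalog model

Lengths are in units of the curvature radius. Space is $S^3/\Gamma$, where $\Gamma\subset SO(4)$ acts freely and has order at most $m$. The bound $m\ge2$ is arbitrary but fixed.

The survey region $\Omega$ is a compact subset of an open hemisphere. It has positive volume and its boundary has zero volume. The main example is a ball of radius $\chi<\pi/2$, possibly with a sky mask. We keep $\Omega$ fixed, so moving or rotating the observer amounts to conjugating $\Gamma$.

The catalog $\omega$ is produced as follows.

- The sources form a Poisson process of density $n/f$ in $S^3/\Gamma$.
- Each image in $S^3$ is retained independently with probability $f$, the *completeness*.
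- A retained image at $z$ is recorded at $x$ with probability density $k(z,x)\propto\kappa(\mathrm{dist}[z,x]/\sigma)$, independently of the others. Here $\kappa\ge0$ is a fixed nonzero Lipschitz function vanishing on $[1,\infty)$.
- The catalog consists of the recorded positions that lie in $\Omega$.

We write $P_\Gamma$ for the law of $\omega$. Its mean density is $n$ for every $\Gamma$. For the trivial group it is the Poisson law $P_0$, with expectation $\mathbb E_0$. The observer knows $n,f,k,\Omega$ and $m$.

The mismatch between two images of one source is described by

$$K(x,y)=\int_{S^3}k(z,x)k(z,y)\,dz,\qquad \frac1v=\int_{S^3}K(x,y)^2\,dy. \tag{1}$$

The kernel $K$ depends only on distance, has unit integral and vanishes beyond $2\sigma$. It is $O(\sigma^{-3})$, with Lipschitz constant $O(\sigma^{-4})$. The effective error volume $v$ is therefore of order $\sigma^3$.

We set $\ell=\ln(1/\sigma)$ and study the limit $\sigma\to0$ with

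$$\frac{n^2\sigma^3}{\ell}\to\infty,\qquad n\sigma^3\ell\to0,\qquad \frac{f^2}{4v\ell}\to t\in[0,\infty). \tag{2}$$

The first condition says that chance coincidences are numerous. The second says that the errors are small compared with the spacing of the objects. Both hold for $n=\sigma^{-\alpha}$ with $3/2<\alpha<3$. The third defines the *signal level* $t$. Together they imply

$$nf^2\to0,\qquad \frac{f}{n\sigma^3}\to0,\qquad f^2\sigma^{-3}=O(\ell). \tag{3}$$

Implied constants may depend on $m,\Omega,\kappa,t$ and $\Gamma$. We use the operator norm for matrices and the total variation norm for measures. The symbol $o_P(1)$ denotes convergence to zero in probability.

### 2.2. Visible holonomies

Put $V_g=\mathrm{Vol}(\Omega\cap g\Omega)$. A holonomy $g\ne1$ is *visible* if $V_g>0$, and $\mathcal V$ denotes the set of visible holonomies. We exclude grazing contact by assuming that $\Omega\cap g\Omega$ is empty for every $g\in\Gamma$ with $V_g=0$. For a ball, this only means that no image of the observer lies at distance exactly $2\chi$.

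A *pattern* is a set $S\subset SO(4)\setminus\{1\}$, closed under inversion, that lies in some freely acting group of order at most $m$. The empty set is allowed. There are finitely many patterns up to conjugacy, since a finite group has finitely many four-dimensional orthogonal representations up to equivalence. Distinct elements $g,g'$ of a pattern satisfy

$$\mathrm{dist}[gx,g'x]\ge2\pi/m\quad\text{for all }x, \tag{4}$$

because both rotation angles of $g^{-1}g'$ are nonzero multiples of $2\pi$ divided by its order.

We attach two numbers to a pattern:

$$W(S)=\sum_{g\in S}V_g,\qquad d(S)=6-\dim\{h\in SO(4):hg=gh\text{ for all }g\in S\}.$$

Thus $d(S)$ is the number of parameters that fix the position of $S$ relative to the observer.

To compute it, write holonomies in quaternion form, $q\mapsto aqb$. They act on the two halves of the Lie algebra of $SO(4)$ by conjugation by $a$ and by $b^{-1}$. Hence $d=d_1+d_2$. Here $d_1=0$ if every $a$ is $\pm1$, $d_1=2$ if otherwise all the $a$ lie in one circle subgroup, and $d_1=3$ in the remaining case. The number $d_2$ is defined likewise from the $b$. In a freely acting group one of the two quaternion factors is cyclic [3, 17], so $d_1=d_2=3$ does not occur. The antipodal map is not visible, so the values for nonempty $S\subset\mathcal V$ are as follows, in the terminology of [3].

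| Quotient of $S^3$ by the group generated by $S$ | $d(S)$ |
|---|---|
| Single action lens space | 2 |
| Any other single action manifold | 3 |
| Any other lens space | 4 |
| Any other double or linked action manifold | 5 |

### 2.3. The covering space revealed by a catalog

For patterns $S\subset\mathcal V$, define

$$\Phi_t(S)=t\,W(S)-d(S). \tag{5}$$

**Proposition 1.** *Except at no more than three values of $t$, called critical, $\Phi_t$ has a unique maximizer $S_t$. As $t$ increases, $S_t$ grows from $\emptyset$ to $\mathcal V$. The group $H_t$ generated by $S_t$ satisfies $H_t\cap\mathcal V=S_t$.*

*Proof.* The Lie algebra of the centralizer of $S\cup S'$ is the intersection of those for $S$ and $S'$. The one for $S\cap S'$ contains their sum. Since $W$ is additive, it follows that

$$\Phi_t(S\cup S')+\Phi_t(S\cap S')\ge\Phi_t(S)+\Phi_t(S').$$

Let $S$ maximize $\Phi_t$ and let $S'$ maximize $\Phi_{t'}$, with $t\le t'$. Then

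$$\Phi_{t'}(S\cup S')-\Phi_{t'}(S')\ge\Phi_{t'}(S)-\Phi_{t'}(S\cap S')\ge\Phi_t(S)-\Phi_t(S\cap S')\ge0,$$

so $S\cup S'$ also maximizes $\Phi_{t'}$.

The function $t\mapsto\max_S\Phi_t(S)$ is convex and piecewise linear. If $t'>0$ is not one of its corners, all maximizers at $t'$ have the same $W$, which forces $S\subset S'$. This gives uniqueness and monotonicity. The maximizer is $\emptyset$ for small $t\geq 0$ and $\mathcal V$ for large $t$.

At each corner $d$ increases strictly, and neither $d_1$ nor $d_2$ decreases. The values of $d$ thus lie in one of the chains $0,2,3,5$ or $0,2,4,5$, so there are at most three corners. Finally, adjoining to $S_t$ a further visible element of $H_t$ and its inverse would increase $W$ without changing $d$. ∎

**Theorem.** *Assume (2), with $t$ not critical.*

*(i) The search of §3.1 uses no information on $\Gamma$ other than $m$. With probability tending to one it returns a group $uH_tu^{-1}$, where $u\in SO(4)$ and $\|u-1\|=O(\sigma\ell)$.*

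*(ii) Let $U$ be any sufficiently small fixed neighbourhood of the identity in the centralizer of $H_t$. Let $\bar P$ be the Haar average of $P_{h\Gamma h^{-1}}$ over $h\in U$. Then*

$$\|\bar P-P_{H_t}\|\to0.$$

Part (ii) says that even a slight uncertainty in the observer's position and orientation makes $S^3/\Gamma$ indistinguishable from its cover $S^3/H_t$. For any test between them, the sum of the two error probabilities tends to one.

If $\mathcal V\ne\emptyset$, the first and last critical values give the thresholds

$$f_{\rm det}^2=4v\ell\min_{\emptyset\ne S\subset\mathcal V}\frac{d(S)}{W(S)},\qquad
f_{\rm id}^2=4v\ell\max_{S\subsetneq\mathcal V}\frac{d(\mathcal V)-d(S)}{W(\mathcal V)-W(S)}. \tag{6}$$

Multiconnectedness is detectable above $f_{\rm det}$ and undetectable below it. The group generated by all visible holonomies can be identified above $f_{\rm id}$ and not below it. That group is $\Gamma$ itself whenever the interior of $\Omega$ contains a closed fundamental polyhedron.

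## 3. The Mathematics of Detection I: An optimal search

### 3.1. Scores and templates

For a pattern $S$ and $x,y\in\Omega$, set

$$w_S(x,y)=\frac fn\sum_{g\in S}K(gx,y),\qquad a_S(x)=n\int w_S(x,y)\,dy,\qquad \mu_S=\frac n2\int a_S.$$

Integrals are over $\Omega$ unless otherwise stated. The kernel $w_S$ is symmetric, and by (4) its terms have disjoint supports for small $\sigma$. From (3), uniformly over patterns,

$$\sup w_S\to0,\qquad a_S\le mf,\qquad n^2\iint w_S^2=O(\ell). \tag{7}$$

Call an unordered pair $e$ of catalog points an *edge*, and define

$$T_S=\mu_S-\sum_{x\in\omega}a_S(x)+\sum_e\ln\bigl(1+w_S(e)\bigr),\qquad R_S=\sum_{e\sim e'}w_S(e)\,w_S(e').$$

The last sum runs over unordered pairs of distinct edges with a common point. The main term of $T_S$ is a weighted count of pairs for which $\mathrm{dist}[gx,y]$ is nearly zero. Every holonomy $g$ produces a spike in this count, whether or not it is a Clifford translation. The term $R_S$ corrects for points used twice.

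The *score* of a pattern is

$$\mathrm{sc}(S)=T_S-R_S-d(S)\,\ell-|S|\sqrt\ell. \tag{8}$$

We use two length scales, $\delta=\sigma/\ell$ and $\rho=\sigma\ell$. List one pattern from each conjugacy class as a tuple of matrices. Its conjugates form a compact manifold of dimension $d(S)$, on which we use the largest distance between corresponding entries. Choose a maximal $\delta$-separated subset of each manifold, and call the chosen patterns *templates*. There are $O(\delta^{-5})$ of them.

The search returns the group generated by a template of highest score. The empty template has score zero and gives the trivial group.

### 3.2. The likelihood of a pattern

A *matching* is a set of disjoint edges, possibly empty. Put

$$Z_S=\sum_{\text{matchings }M}\ \prod_{e\in M}w_S(e),\qquad \Lambda_S=\exp\Bigl(\mu_S-\sum_{x\in\omega}a_S(x)\Bigr)Z_S.$$

The following lemmas are proved in Appendix A.

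**Lemma 1** (*Matchings*). We have $T_S-R_S\le\ln\Lambda_S\le T_S$. If a pattern is the disjoint union of patterns $S$ and $S'$, then $\Lambda_{S\cup S'}\le\Lambda_S\Lambda_{S'}$.

**Lemma 2** (*Likelihood*). We have $\|P_\Gamma-\Lambda_{\mathcal V}P_0\|\to0$.

**Lemma 3** (*Decorrelation*). Uniformly over patterns $S,S'$ such that $\|g-g'\|\ge\rho$ for all $g\in S$ and $g'\in S'$,

$$\mathbb E_0[\Lambda_S\Lambda_{S'}]\le1+o(1).$$

**Lemma 4** (*Height of the signal*). Let $S\subset\mathcal V$ be a pattern. Under $P_\Gamma$:

(a) $T_S=(tW(S)+o_P(1))\,\ell$;

(b) if $S'$ is a nonrandom conjugate of $S$ within $\delta$ of it, then $T_{S'}-R_{S'}=T_S+o_P(1)$.

Lemmas 2 and 4(a) hold uniformly when $\Gamma,\mathcal V,S$ are all conjugated by an element of a small fixed neighbourhood of the identity.

### 3.3. Proof of part (i)

For a template $S'$, let its *true part* $S$ consist of the elements of $\mathcal V$ that lie at distance less than $\rho$ from an element of $S'$. It is a pattern. By (4), it is in bijection with a subset $S_1$ of $S'$, so $|S|\le|S'|$.

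*Counting templates.* Fix the conjugacy class of $S'$, the true part $S$, the entries forming $S_1$, and the bijection. There are boundedly many such choices. If any template realizes them, then $S_1$ is conjugate to $S$ by Lemma B1, so $d(S_1)=d(S)$.

Apply Lemma B2 to the conjugacy class of $S'$. The balls of radius $\delta/3$ around the templates are disjoint, and each has Haar probability at least a constant times $\delta^{d(S')}$. Those around the templates being counted lie in the set where the entries $S_1$ are within $\rho+\delta$ of $S$. That set has probability $O(\rho^{d(S)})$. The number of templates is therefore

$$O\bigl(\delta^{-d(S')}\rho^{d(S)}\bigr)=O\bigl(e^{(d(S')-d(S))\ell}\,\ell^{12}\bigr). \tag{9}$$

*Bounding all scores.* Every element of $\mathcal V\setminus S$ is at distance at least $\rho$ from every element of $S'$. Lemmas 1 and 3 give, for small $\sigma$,

$$\mathbb E_0\Bigl[\Lambda_{\mathcal V}\frac{\Lambda_{S'}}{\Lambda_S}\Bigr]\le\mathbb E_0[\Lambda_{\mathcal V\setminus S}\Lambda_{S'}]\le2.$$

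Apply Markov's inequality for the measure $\Lambda_{\mathcal V}P_0$, and sum over templates using (9). Outside a set of measure $O(1/\ell)$, every template satisfies

$$\ln\Lambda_{S'}\le\ln\Lambda_S+\bigl(d(S')-d(S)\bigr)\ell+13\ln\ell.$$

By Lemma 2 the exceptional set also has $P_\Gamma$-probability tending to zero. Outside it, Lemma 1 gives for all templates

$$\mathrm{sc}(S')\le T_S-d(S)\ell-|S'|\sqrt\ell+13\ln\ell. \tag{10}$$

*Finding the best template.* Some template $S^\circ$ is conjugate to $S_t$ and within $\delta$ of it. By Lemma 4(b),

$$\mathrm{sc}(S^\circ)=T_{S_t}-d(S_t)\ell-|S_t|\sqrt\ell+o_P(1). \tag{11}$$

By Lemma 4(a), $T_S-d(S)\ell=(\Phi_t(S)+o_P(1))\ell$ for each of the finitely many patterns $S\subset\mathcal V$. With probability tending to one, (10) and (11) therefore have two consequences.

- Every template whose true part differs from $S_t$ scores less than $S^\circ$, by a fixed multiple of $\ell$.
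- Every template with true part $S_t$ and $|S'|>|S_t|$ scores less than $S^\circ$, by at least $\sqrt\ell-13\ln\ell-1>0$.

The best template is thus in bijection with $S_t$, with corresponding elements within $\rho$. By Lemma B1 it equals $uS_tu^{-1}$ with $\|u-1\|=O(\rho)$. ∎

## 4. The Mathematics of Detection II: The limit for all methods

We now prove part (ii). Write $S=S_t$, $D=\mathcal V\setminus S$ and $X^h=hXh^{-1}$. For $h$ in the centralizer of $H_t$ we have $\mathcal V^h=S\cup D^h$.

### 4.1. Truncation of the likelihood

For a nonempty pattern $E\subset D$, put

$$\Delta(E)=d(S\cup E)-d(S).$$

Since $S$ is the unique maximizer of $\Phi_t$, we have $tW(E)<\Delta(E)$. The volume $V_g$ is continuous in $g$. Hence there is an $\varepsilon>0$ such that, for small $U$,

$$tW(E^h)\le\Delta(E)-2\varepsilon\quad\text{for all such }E\text{ and all }h\in U.$$

Let $G_h$ be the event that

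$$\Lambda_{E^h}\le e^{(\Delta(E)-\varepsilon)\ell}\quad\text{for every nonempty pattern }E\subset D. \tag{12}$$

By Lemmas 1 and 4(a), $P_{\Gamma^h}(G_h)\to1$ uniformly on $U$.

Denote the Haar average over $U$ by $\langle\cdot\rangle$, and define

$$Q=\Lambda_SP_0,\qquad Y=\Bigl\langle\frac{\Lambda_{\mathcal V^h}}{\Lambda_S}\,\mathbf 1_{G_h}\Bigr\rangle_h.$$

The visible set of $H_t$ is $S$, by Proposition 1. Lemma 2 then gives

$$\|Q-P_{H_t}\|\to0,\qquad\|YQ-\bar P\|\to0. \tag{13}$$

In particular, $\int dQ$ and $\int Y\,dQ$ both tend to one.

### 4.2. The second moment

For $h,h'\in U$, let $E=E(h,h')$ be the pattern of those $g\in D$ for which $\|g^h-g^{h'}\|<\rho$. If $U$ is small, conjugates of two different elements of $\mathcal V$ stay a fixed distance apart, by (4). Lemma 3 therefore applies to the two patterns $(D\setminus E)^h$ and $\mathcal V^{h'}$.

Lemma 1 gives $\Lambda_{\mathcal V^h}/\Lambda_S\le\Lambda_{E^h}\Lambda_{(D\setminus E)^h}$. Combining this with (12), we obtain

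$$\mathbb E_0\Bigl[\frac{\Lambda_{\mathcal V^h}\Lambda_{\mathcal V^{h'}}}{\Lambda_S}\mathbf 1_{G_h}\Bigr]\le
\begin{cases}1+o(1),&E=\emptyset,\\[2pt] 2\,e^{(\Delta(E)-\varepsilon)\ell},&E\ne\emptyset.\end{cases}$$

Fix a nonempty $E$. Its orbit under the centralizer of $S$ has dimension $\Delta(E)$. By Lemma B2, two independent uniform elements of $U$ satisfy $E(h,h')=E$ with probability $O(\rho^{\Delta(E)})$. Since $\rho=\ell e^{-\ell}$, averaging over $h$ and $h'$ yields

$$\int Y^2dQ\le1+o(1)+\sum_{E\neq\emptyset}O\bigl(\ell^{\Delta(E)}e^{-\varepsilon\ell}\bigr)=1+o(1).$$

Thus $\int(Y-1)^2dQ\to0$, and the Cauchy–Schwarz inequality gives $\|YQ-Q\|\to0$. Together with (13), this proves part (ii). ∎

## 5. Crystallographic consequences

### 5.1. Thresholds for some spherical spaces

Let $\Omega$ be a ball of radius $\chi$. Then $V_g=V(s)$, where $s$ is the distance by which $g$ moves the observer. Integrating over the two caps cut off by the bisecting plane gives the known overlap volume (compare [18])

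$$V(s)=\pi\bigl[2\chi-s-\sin2\chi+2\cos^2\chi\,\tan(s/2)\bigr],\qquad 0\le s\le2\chi.$$

In the following examples we assume $\mathcal V\neq\emptyset$ and write $W=W(\mathcal V)$.

- **Single action lens spaces.** For $L(p,1)$, every nonempty pattern in $\mathcal V$ has $d=2$. There is one threshold, $f^2=8v\ell/W$, with $W=2\sum_{1\le j<p\chi/\pi}V(2\pi j/p)$.

- **Lens spaces without spikes.** If $p$ is prime and $q\not\equiv\pm1 \pmod p$, the PSH of $L(p,q)$ has no spikes. Every nonempty pattern in $\Gamma$ has $d=4$ and generates $\Gamma$. The whole manifold is therefore identified above the single threshold $f^2=16v\ell/W$. This covers $L(5,2)$. At equal $W$, the absence of Clifford translations costs only a factor $\sqrt2$ in completeness.

- **Other lens spaces.** Suppose $d(\mathcal V)=4$. Let $W_1$ be the larger of the total weights of the visible right-handed and left-handed Clifford translations. If $W_1\le W/2$, there is one critical level, $t=4/W$. Otherwise there are two, $t=2/W_1$ and $t=2/(W-W_1)$. Between them, no method can distinguish the universe from a single action lens space.

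- **The Poincaré space.** For $\pi/10<\chi<\pi/6$, the visible holonomies are the twelve translations of length $\pi/5$. One inverse pair has $d=2$, and any larger pattern has $d=3$. The whole group appears at once, at $f^2=v\ell/V(\pi/5)$.

### 5.2. Comparison with the PSH

Any weighted sum of bins of the PSH has the form $F=\sum_{\{x,y\}}\psi(\mathrm{dist}[x,y])$. The next bound covers all choices of bins and weights, including the optimal ones.

**Proposition 2.** *Let $\Omega$ be a ball of radius $\chi$, and fix $s_0<2\chi$. For all $n$ and $f$, all small $\sigma$, and every bounded $\psi$ supported in $[0,s_0]$,*

$$|\mathbb E_\Gamma F-\mathbb E_0F|\le Cf\sigma^{-1/2}\sqrt{\mathrm{Var}_0F},$$

*where $C$ is independent of $n,f,\sigma,\psi$. If no Clifford translation is visible, the factor $\sigma^{-1/2}$ can be removed.*

*Proof.* By (A.1) below, the shift of the mean is $\frac12nf\int\psi(s)\,b(s)\,ds$, where

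$$b(s)=\sum_{g\in\mathcal V}\int_\Omega dx\int_{y\in\Omega,\ \mathrm{dist}[x,y]=s}K(gx,y)\,dA(y).$$

The inner integral is $O(1/\sigma)$ and vanishes unless $|\mathrm{dist}[x,gx]-s|\le2\sigma$. Also $\int b=O(1)$. Hence $\|b\|_2=O(\sigma^{-1/2})$, and $b$ vanishes for $s<\pi/m$.

If $g$ has rotation angles $\theta,\phi$, then in suitable complex coordinates

$$\cos\mathrm{dist}[x,gx]=|z_1|^2\cos\theta+|z_2|^2\cos\phi.$$

For $x$ uniform on $S^3$, the quantity $|z_1|^2$ is uniform on $[0,1]$. If $g$ is not a Clifford translation, then $\cos\theta\ne\cos\phi$, so the $x$ that contribute to $b(s)$ fill a volume $O(\sigma)$. Without visible Clifford translations we thus have $\|b\|_2=O(1)$.

Under $P_0$, the variance of a sum over pairs is at least its diagonal term:

$$\mathrm{Var}_0F\ge\frac{n^2}2\iint\psi^2=2\pi n^2\int\psi(s)^2\sin^2s\;V(s)\,ds.$$

The weight $\sin^2s\,V(s)$ is bounded below on $[\pi/m,s_0]$. The Cauchy–Schwarz inequality completes the proof. ∎

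A significant spike therefore requires $f$ of order at least $\sigma^{1/2}$. The thresholds (6) are smaller by a factor of order $\sigma\sqrt\ell$. At these thresholds the signal-to-noise ratio of all the sums $F$ tends to zero, although the search of §3 succeeds.

### 5.3. More complete or sparser catalogs

The theorem describes the critical range of $f$. Its positive half extends to larger $f$ and to much smaller $n$.

**Corollary.** *Fix a noncritical $t>0$ and put $f_t=\sqrt{4tv\ell}$. Suppose that $n\sigma^3\ell\to0$ and $f_t\le f\le1$. If either $n^2\sigma^3/\ell\to\infty$ or $nf\ge\ell^5$, then $H_t$ can be recovered as in part (i).*

*Proof.* Put $n_0=\min(n,\sigma^{-3/2}\ell)$ in the first case and $n_0=\sigma^{-3/2}\ell$ in the second. Then $(n_0,f_t)$ satisfies (2). For small $\sigma$ we also have $n_0f_t=O(\ell^{3/2})$, $n_0f_t\le nf$ and $n\ge\ell^5$.

If $nf_t/f\ge n_0$, keep each point with probability $f_t/f$. The result is a catalog with completeness $f_t$ and density between $n_0$ and $n$, to which the theorem applies.

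Otherwise, keep each point with probability $r=(n_0f_t/nf)^{1/2}$. Then $rn\le n_0$, and we add independent Poisson points of density $n_0-rn$. The new catalog has the mean density and the pair density (A.1) of the model $(n_0,f_t)$. The expected number of sources with three or more entries is

$$O(r^3nf^2)=O(\ell^{9/4}n^{-1/2})\to0.$$

As noted in Appendix A, these are the only properties of the catalog that the proof of part (i) uses. ∎

Some condition on $nf$ is necessary. If $nf\to0$, the intensity of the sets of entries coming from individual sources differs from that for $S^3$ by $O(nf)$. Then $\|P_\Gamma-P_0\|\to0$, by the coupling used for Lemma 2.

## 6. Conclusion and Perspectives

We have found exactly what a noisy and incomplete catalog reveals about a spherical universe: the covering space $S^3/H_t$ obtained by maximizing (5). The result holds for single, double and linked action manifolds alike. It gives the thresholds (6) with their constants, a search that attains them, and a proof that they cannot be lowered. Clifford translations affect the thresholds only through the parameter count $d$.

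The statements are asymptotic, and we report no simulations. They assume unclustered sources, independent selection of images, isotropic errors and known cosmological parameters. They do not cover the critical values of $t$, or catalogs so dense that $n\sigma^3\ell$ does not tend to zero. The most useful extensions for real surveys would be to mainly radial errors and to clustered sources. For the latter, repeated structures carry information in addition to repeated objects.

## Appendix A. Poisson catalogs

We use three standard results.

- The multivariate Mecke formula [19]: for a Poisson process of density $n$, the expected sum of a nonnegative function over ordered $N$-tuples of distinct points is $n^N$ times its integral.
- The Poincaré inequality [19]: for a Poisson process of intensity $\nu$, one has $\mathrm{Var}F\le\int\mathbb E(D_\beta F)^2\,\nu(d\beta)$, where $D_\beta F$ is the change in $F$ when the point $\beta$ is added.
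- Harris's inequality [20]: for independent binary variables, the probability of an intersection of decreasing events is at least the product of their probabilities.

Call the set of entries coming from one source a *family*. The nonempty families form a Poisson process, with some intensity $\nu$, on the subsets of $\Omega$ with at most $m$ points. Summing over pairs of images, the density of ordered pairs within a family is

$$nf\sum_{g\ne1}\int_{S^3}k(z,x)k(gz,y)\,dz=nf\sum_{g\ne1}K(gx,y)=n^2w_{\mathcal V}(x,y). \tag{A.1}$$

For small $\sigma$ the invisible holonomies contribute nothing. This remains true for all conjugates in a small neighbourhood, by the assumption of §2.2. The total density of ordered pairs is thus $n^2(1+w_{\mathcal V})$.

The expected number $\eta$ of families with three or more points is $O(nf^2)$. Lemmas 2 and 4 use only the Poisson structure of the families, their bounded size, the mean density $n$, equation (A.1) and $\eta\to0$. Lemmas 1 and 3 do not involve $P_\Gamma$.

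### A.1. Proof of Lemma 1

The quantities $w,a,\mu$ are additive over disjoint patterns. Each term in the expansion of $Z_{S\cup S'}$ is also a term of $Z_SZ_{S'}$. This proves the product inequality.

For the other inequalities, select each edge independently with probability $p_e=w_e/(1+w_e)$, where $w_e=w_S(e)$. The selected edges form a matching with probability $Z_S/\prod_e(1+w_e)$. This probability is at most one. By Harris's inequality it is at least

$$\prod_{e\sim e'}(1-p_ep_{e'})\ge\prod_{e\sim e'}(1+w_ew_{e'})^{-1}\ge e^{-R_S}.\qquad∎$$

### A.2. Proof of Lemma 2

We drop the subscript $\mathcal V$. Up to an error $O(\eta)$ in total variation, $\nu$ consists of pairs with density $n^2w$ and single points with density $n(1-a)$. Let $\nu'$ consist of pairs with density $n^2w(x,y)e^{-a(x)-a(y)}$ and single points with density $ne^{-a}$. Since $a\le mf$,

$$\|\nu-\nu'\|=O(\eta+nf^2)\to0.$$

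Poisson processes with these two intensities can be coupled so that they agree with probability at least $1-\|\nu-\nu'\|$.

A catalog generated from $\nu'$ splits into pairs and single points according to a matching. Summing over matchings, its density with respect to $P_0$ is

$$\exp\bigl(n\,\mathrm{Vol}(\Omega)-\|\nu'\|\bigr)\,e^{-\sum_xa(x)}\,Z.$$

Finally,

$$n\,\mathrm{Vol}(\Omega)-\|\nu'\|=n\int(1-e^{-a})-\mu+O(nf^2)=\mu+O(nf^2).$$

The density is therefore $\Lambda$ times a constant tending to one. ∎

### A.3. Proof of Lemma 3

We use primes for the quantities attached to $S'$. Weighting $P_0$ by $e^{-\sum(a+a')}$ produces the Poisson law of density $ne^{-a-a'}$, multiplied by $\exp[-n\int(1-e^{-a-a'})]$. The product $ZZ'$ cannot decrease when points are added. Hence

$$\mathbb E_0[\Lambda\Lambda']\le e^{-\mu-\mu'+O(nf^2)}\,\mathbb E_0[ZZ']. \tag{A.2}$$

The union of two matchings splits into alternating paths and alternating cycles, a common edge counting as a cycle of length two. By the Mecke formula and the exponential formula for labelled graphs, $\ln\mathbb E_0[ZZ']$ is the sum of the contributions of these connected components. Let $A,A'$ be the operators on $L^2(\Omega)$ with kernels $nw,nw'$.

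- Single edges contribute $\mu+\mu'$.
- Paths with $j\ge2$ edges have $(j+1)!$ labelled forms and contribute at most $n\,\mathrm{Vol}(\Omega)(mf)^j$. Their total is $O(nf^2)$.
- Cycles with $2j$ edges have $(2j-1)!$ labelled forms and contribute $\mathrm{tr}[(AA')^j]/2j$.

By (7), $A$ and $A'$ have operator norms at most $mf$ and squared Hilbert–Schmidt norms $O(\ell)$. The cycles with $j\ge2$ therefore contribute $O(\ell f^2)=o(1)$ in total. Substitution in (A.2) leaves

$$\ln\mathbb E_0[\Lambda\Lambda']\le\frac{n^2}2\iint ww'+o(1). \tag{A.3}$$

The term of this integral that comes from $g\in S$ and $g'\in S'$ is at most

$$O(f^2\sigma^{-3})\;\mathrm{Vol}\{x:|gx-g'x|\le4\sigma\}.$$

Bring $g^{-1}g'$ to canonical form, with its larger rotation angle in the $z_1$ plane. Then $|gx-g'x|\ge\|g-g'\|\,|z_1|\ge\rho|z_1|$. Since $|z_1|^2$ is uniformly distributed, the volume is $O(\sigma^2/\rho^2)=O(\ell^{-2})$. The integral term in (A.3) is thus $O(1/\ell)$. ∎

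### A.4. Proof of Lemma 4

We first bound the variance of $F=\sum_e\psi(e)-\sum_x\alpha(x)$, assuming that $|\alpha(x)|$ and $n\int|\psi(x,y)|\,dy$ are $O(f)$. Adding a family $\beta$ changes $F$ by

$$D_\beta F=\sum_{x\in\beta}\Bigl[\sum_{y\in\omega}\psi(x,y)-\alpha(x)\Bigr]+\sum_{e\subset\beta}\psi(e).$$

Since families have at most $m$ points,

$$\mathbb E\Bigl(\sum_{y\in\omega}\psi(x,y)\Bigr)^2\le O(f^2)+mn\int\psi(x,y)^2\,dy.$$

The Poincaré inequality, with (A.1) and $w_{\mathcal V}\le1$, now gives

$$\mathrm{Var}F=O\Bigl(nf^2+n^2\iint\psi^2\Bigr). \tag{A.4}$$

*(a)* Write $w=w_S$. On the support of $w$ we have $w_{\mathcal V}=w$. Since $\sup w\to0$,

$$\mathbb E_\Gamma T_S=\frac{n^2}2\iint\bigl[(1+w)\ln(1+w)-w\bigr]=(1+o(1))\frac{n^2}4\iint w^2.$$

If $gx$ is farther than $2\sigma$ from the boundary of $\Omega$, then $\int_\Omega K(gx,y)^2dy=\mathbf 1_\Omega(gx)/v$. The remaining points $x$ fill a volume tending to zero. So $\iint K(gx,y)^2=(V_g+o(1))/v$ uniformly in $g$, and

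$$\mathbb E_\Gamma T_S=(tW(S)+o(1))\,\ell.$$

The variance is $O(\ell)$ by (7) and (A.4). Chebyshev's inequality proves (a), with the stated uniformity.

*(b)* Write $w'=w_{S'}$. By the Lipschitz bound on $K$, the difference $w'-w$ is $O(f/(n\sigma^3\ell))$. It is supported on a set of pairs of volume $O(\sigma^3)$. Hence

$$n^2\iint(w'-w)^2=O(1/\ell).$$

By (4), $w_{\mathcal V}=w$ on the supports of both $w$ and $w'$. Therefore

$$\mathbb E_\Gamma(T_{S'}-T_S)=\frac{n^2}2\iint\Bigl[(1+w)\ln\frac{1+w'}{1+w}-(w'-w)\Bigr]=O(1/\ell).$$

The variance of $T_{S'}-T_S$ tends to zero by (A.4).

It remains to bound $R_{S'}$. With probability at least $1-\eta$, no family has three points. Ordered triples not contained in one family have density

$$n^3\bigl[1+w_{\mathcal V}(x,y)+w_{\mathcal V}(x,z)+w_{\mathcal V}(y,z)\bigr]\le4n^3.$$

Their expected contribution to $R_{S'}$ is at most $2n\int a_{S'}^2=O(nf^2)$. Thus $R_{S'}=o_P(1)$. ∎

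## Appendix B. Conjugation in $SO(4)$

Both facts below are standard. We include proofs for completeness.

**Lemma B1** (*Nearby finite groups are conjugate*). Let the tuples $(s_i)$ and $(s_i')$ generate subgroups $G,G'\subset SO(4)$ of order at most $m$. Suppose that $\|s_i-s_i'\|\le r$ for all $i$, with $r$ sufficiently small in terms of $m$. Then $s_i'=us_iu^{-1}$ for all $i$, for some $u\in SO(4)$ with $\|u-1\|=O(r)$.

*Proof.* An element of either group other than the identity is at distance at least $2\sin(\pi/m)$ from it. A word of length at most $3m$ is therefore trivial in the $s_i$ exactly when it is trivial in the $s_i'$. Every element is represented by a word of length less than $m$. So $s_i\mapsto s_i'$ defines an isomorphism $\varphi$ with $\|\varphi(g)-g\|\le mr$.

The matrix $B=|G|^{-1}\sum_{g\in G}\varphi(g)g^{-1}$ satisfies $\varphi(g)B=Bg$ and $\|B-1\|\le mr$. Then $B^TB$ commutes with $G$, and $u=B(B^TB)^{-1/2}$ has the required properties. ∎

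**Lemma B2** (*Volume of nearby conjugates*). Let $h$ be Haar distributed in a compact subgroup of $SO(4)$. Let $S$ be a tuple of matrices whose orbit under conjugation by this subgroup has dimension $j$. For $r\le1$, the probability that $hSh^{-1}$ lies within $r$ of a given tuple is $O(r^j)$, uniformly in that tuple. If the tuple lies on the orbit, the probability is also at least a constant times $r^j$.

*Proof.* The orbit is a compact embedded submanifold of dimension $j$, and $hSh^{-1}$ is distributed according to its normalized Riemannian volume. A ball of radius $r$ centred on the orbit meets it in a volume comparable to $r^j$. Any other ball of radius $r$ that meets the orbit lies in a ball of radius $2r$ centred on it. ∎
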